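\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\bn}{\bar{\nabla}}

\begin{document}

\title{The modified Laplacian coflow of $G_{2}$-structures\\ as a heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grigorian's theorem that the modified Laplacian
coflow of co-closed $G_{2}$-structures on a compact manifold has a unique
short-time solution. A pointwise identity shows that in DeTurck's gauge the
flow is the restriction to closed $4$-forms of a quasilinear heat equation
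with scalar principal part. The proof uses neither the linearization of the
flow nor the Nash--Moser theorem.
\end{abstract}

\section{Introduction}

The first question about a geometric flow is whether it has solutions, and the
usual obstacle is that diffeomorphism invariance prevents the flow from being
strictly parabolic. For the Ricci flow, Hamilton \cite{Ham82} overcame this
with the Nash--Moser theorem. DeTurck \cite{DeT} then found a change of gauge
after which ordinary parabolic theory applies. Flows of $G_{2}$-structures on
$7$-manifolds can present a second obstacle. Bryant's Laplacian flow
$\partial_{t}\varphi=\Delta_{\varphi}\varphi$ of closed $G_{2}$-structures
\cite{Bry} is, after gauge fixing, parabolic only along closed forms. Bryant
and Xu \cite{BX} therefore returned to the Nash--Moser theorem to solve it,
while Xu and Ye \cite{XY} developed a linear parabolic theory for closed forms.

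A $G_{2}$-structure on an oriented manifold is equally well described by the
$4$-form $\psi=\ast\varphi$. The Laplacian coflow
$\partial_{t}\psi=\Delta_{\psi}\psi$ of closed $4$-forms was introduced, with
the opposite sign, by Karigiannis, McKay and Tsui \cite{KMT}. Grigorian
\cite{Gri} showed that it is not weakly parabolic, and proposed instead the
\emph{modified Laplacian coflow}
\begin{equation}
\frac{\partial\psi}{\partial t}=\Delta_{\psi}\psi+2d\big((A-\Tr T)\varphi\big),
\qquad d\psi=0, \label{coflow}
\end{equation}
where $T$ is the full torsion tensor and $A$ is a constant. His main theorem
is that on a compact manifold (\ref{coflow}) has a unique short-time solution
for every co-closed initial $G_{2}$-structure. The proof computes the
linearization of (\ref{coflow}) through the type decomposition of forms, and
then follows the Nash--Moser argument of \cite{BX}.

Bedulli and Vezzoni have shortened both steps. They placed the analysis in a
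general framework \cite{BV17}, and recomputed the linearization from tables of
exterior derivative identities \cite[Section 3]{BV20a}. In \cite{BV20b}, which
is the shortest treatment we know, they let the gauge-fixed flow act on forms
that need not be closed and apply Hamilton's theorem on evolution equations
with an integrability condition \cite[Theorem 5.1]{Ham82}. That argument takes
the linearization from \cite{Gri}, and Hamilton's theorem is itself proved by
the Nash--Moser method. More recently, for $A=0$ and data close to a
torsion-free structure, Dwivedi and Pindiprolu \cite{DP} have regarded the
gauge-fixed flow as a parabolic system on all $4$-forms, by perturbing the
Laplacian of the torsion-free structure.

In this paper we prove Grigorian's theorem, for every $A$ and every initial
structure, without the linearization and without the Nash--Moser method. Let
$\bn$ be the Levi-Civita connection of a fixed metric and $W$ the DeTurck
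vector field known from the Ricci flow. We show that every co-closed
$G_{2}$-structure satisfies the exact identity
\begin{equation}
d^{\ast}\psi-2(\Tr T)\varphi+W\ip\psi
=e_{a}\ip\bn_{a}\psi+e^{a}\wedge B(\bn_{a}\psi), \label{introid}
\end{equation}
where $B$ is an explicit algebraic map from $4$-forms to $2$-forms. The
exterior derivative of the left hand side is the gauge-fixed flow with $A=0$.
On the right hand side, the exterior derivative of the last term contains no
second derivatives of $\psi$, because partial derivatives commute. If we also
subtract $d^{\ast}d\psi$, which vanishes on closed forms, we are left with a
heat equation for $\psi$. The only result from the theory of PDEs that we then
need is local solvability and uniqueness for such equations.

The identity (\ref{introid}) appears to be new, but the ideas around it are
not. Leaving the space of closed forms is the idea of \cite{BV20b}, and the
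term $d^{\ast}d\psi$ is modelled on Hamilton's use of the integrability
condition in \cite{Ham82}. The DeTurck field was identified as the appropriate
gauge, to leading order, in \cite{Gri}, and the term containing $B$ is a
nonlinear counterpart of an exact term in the computation of \cite{BV20a}. The
return to the original gauge is the argument of DeTurck \cite{DeT} and Hamilton
\cite[Section 6]{Ham95}.

The paper is organized as follows. Section \ref{secG2} recalls the facts about
$G_{2}$-structures that we use, and Section \ref{secCodiff} proves
(\ref{introid}). In Section \ref{secExt} we extend the gauge-fixed flow to all
positive $4$-forms, and in Section \ref{secShort} we deduce existence and
uniqueness for (\ref{coflow}).

\section{$G_{2}$-structures and their torsion}\label{secG2}

Throughout, $M$ is a compact oriented $7$-manifold without boundary, and all
objects are smooth. The material of this section is standard \cite{Bry,Kar},
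and our signs agree with \cite{Gri}.

A $G_{2}$-structure compatible with the orientation is a $3$-form $\varphi$
which at each point equals
$e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}$ in some oriented
coframe. It determines the metric $g$ for which these coframes are
orthonormal, and the $4$-form $\psi=\ast\varphi$. The $4$-forms obtained in
this way are called \emph{positive}, and they are the sections of an open
subbundle of $\Lambda^{4}T^{\ast}M$. With the orientation fixed, the values of
$\varphi$ and $g$ at a point are smooth functions of the value of $\psi$ there.
This correspondence commutes with orientation-preserving diffeomorphisms.

We identify vectors with $1$-forms using $g$. The indices $a,b,c,m,n$ refer to
a local $g$-orthonormal frame $e_{a}$, the indices $i,j,k$ refer to local
coordinates, and repeated indices are summed. The inner product of $p$-forms is
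$\langle\alpha,\beta\rangle=\frac{1}{p!}\alpha_{a_{1}\dots a_{p}}
\beta_{a_{1}\dots a_{p}}$. Then $X\ip$ is the adjoint of $X\wedge$, and
\begin{equation}
X\ip(Y\wedge\alpha)+Y\wedge(X\ip\alpha)=\langle X,Y\rangle\alpha. \label{cliff}
\end{equation}
If $\nabla$ is the Levi-Civita connection of $g$, then $d=e^{a}\wedge\nabla_{a}$,
$d^{\ast}=-e_{a}\ip\nabla_{a}$ and $\Delta_{\psi}=dd^{\ast}+d^{\ast}d$.

The forms $\varphi$ and $\psi$ satisfy the contraction identities
\begin{subequations}
\begin{align}
\varphi_{abc}\varphi_{mnc}&=\delta_{am}\delta_{bn}-\delta_{an}\delta_{bm}
+\psi_{abmn}, \label{phiphi}\\
\psi_{abmn}\varphi_{cmn}&=4\varphi_{abc}. \label{psiphi}
\end{align}
\end{subequations}
Taking traces gives $\langle X\ip\varphi,Y\ip\varphi\rangle=3\langle X,Y\rangle$,
$|\varphi|^{2}=7$ and $\langle Y\ip\psi,\varphi\rangle=0$.

The \emph{full torsion tensor} $T$ is defined by
$\nabla_{a}\varphi=T_{a}\ip\psi$, where $T_{a}=T_{ab}e_{b}$. Applying the Hodge
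star, we get
\begin{equation}
\nabla_{a}\psi=-T_{a}\wedge\varphi. \label{torsion}
\end{equation}
Hence $d\psi=-T_{ab}\,e^{a}\wedge e^{b}\wedge\varphi$. The map
$\omega\mapsto\ast(\omega\wedge\varphi)$ on $2$-forms has eigenvalues $2$ and
$-1$, so it is injective. Thus the structure is \emph{co-closed}, meaning
$d\psi=0$, exactly when $T$ is symmetric.

\section{Codifferential of $\psi$}\label{secCodiff}

Fix a background metric $\bar{g}$ with Levi-Civita connection $\bn$. For any
metric $g$ the difference $C(u,v)=\nabla_{u}v-\bn_{u}v$ is symmetric in $u$ and
$v$, and its trace is the \emph{DeTurck vector field}
\begin{equation}
W=W(g)=C(e_{a},e_{a}),\qquad
W^{k}=g^{ij}\big(\Gamma_{ij}^{k}-\bar{\Gamma}_{ij}^{k}\big). \label{deturck}
\end{equation}

\begin{definition}
For a positive $4$-form $\psi$, not necessarily closed, define the bundle map
$B:\Lambda^{4}\to\Lambda^{2}$ and the $3$-form $N(\psi)$ by
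\begin{align}
B(\chi)&=\tfrac{1}{2}\langle\chi,e^{c}\wedge\varphi\rangle\,e_{c}\ip\varphi,
\label{defB}\\
N(\psi)&=e_{a}\ip\bn_{a}\psi+e^{a}\wedge B(\bn_{a}\psi). \label{defN}
\end{align}
\end{definition}

Neither expression depends on the frame, and $B$ depends on $\psi$ but not on
its derivatives.

\begin{lemma}\label{lemB}
For any vectors $X$ and $Y$,
\begin{subequations}
\begin{align}
B(X\wedge\varphi)&=2X\ip\varphi, \label{B1}\\
B\big(X\wedge(Y\ip\psi)\big)&=X\ip(Y\ip\psi)-X\wedge Y. \label{B2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By (\ref{cliff}),
$\langle X\wedge\varphi,e^{c}\wedge\varphi\rangle
=7X_{c}-\langle e_{c}\ip\varphi,X\ip\varphi\rangle=4X_{c}$, which gives
(\ref{B1}). Next, (\ref{cliff}) and (\ref{psiphi}) give
\begin{align*}
\langle X\wedge(Y\ip\psi),e^{c}\wedge\varphi\rangle
&=X_{c}\langle Y\ip\psi,\varphi\rangle
-\langle e_{c}\ip(Y\ip\psi),X\ip\varphi\rangle\\
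&=-\tfrac{1}{2}X_{a}Y_{b}\,\psi_{bcmn}\varphi_{amn}
=-2X_{a}Y_{b}\,\varphi_{abc}.
\end{align*}
So the left hand side of (\ref{B2}) has components
$-X_{a}Y_{b}\varphi_{abc}\varphi_{mnc}$. By (\ref{phiphi}) these equal
$-(X\wedge Y)_{mn}-X_{a}Y_{b}\psi_{abmn}$, which are the components of the
right hand side.
\end{proof}

\begin{proposition}\label{propid}
If $\psi$ is a closed positive $4$-form, then
\begin{equation}
N(\psi)=d^{\ast}\psi-2(\Tr T)\varphi+W\ip\psi. \label{identity}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{torsion}) and the definition of $C$,
\begin{equation}
\bn_{a}\psi=-T_{a}\wedge\varphi+e^{b}\wedge\big(C(e_{a},e_{b})\ip\psi\big).
\label{split}
\end{equation}
We substitute the two terms into (\ref{defN}) separately.

Put $S=T_{ab}\,e^{a}\wedge(e_{b}\ip\varphi)$. Since $T$ is symmetric,
(\ref{cliff}) gives
\[
d^{\ast}\psi=e_{a}\ip(T_{a}\wedge\varphi)=(\Tr T)\varphi-S.
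\]
By (\ref{B1}), the first term of (\ref{split}) therefore contributes
\[
-d^{\ast}\psi-2S=d^{\ast}\psi-2(\Tr T)\varphi.
\]

It remains to show that the second term contributes $C(e_{a},e_{a})\ip\psi$.
This is a pointwise statement which is linear in the symmetric tensor $C$, so
it is enough to check it for $C(u,v)=\langle X,u\rangle\langle X,v\rangle Y$.
The second term is then $X_{a}\chi$ with $\chi=X\wedge(Y\ip\psi)$. By
(\ref{B2}) and (\ref{cliff}), its contribution is
\[
X\ip\chi+X\wedge B(\chi)
=X\ip\big(X\wedge(Y\ip\psi)\big)+X\wedge\big(X\ip(Y\ip\psi)\big)
=|X|^{2}\,Y\ip\psi,
\]
and indeed $C(e_{a},e_{a})=|X|^{2}Y$.
\end{proof}

\section{Extended flow}\label{secExt}

Fix $A\in\mathbb{R}$ and let $Q(\psi)$ denote the right hand side of the
evolution equation in (\ref{coflow}). For an arbitrary positive $4$-form put
\begin{equation}
P(\psi)=d\big(N(\psi)+2A\varphi\big)-d^{\ast}d\psi, \label{defP}
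\end{equation}
where $d^{\ast}$ is taken with respect to the metric of $\psi$. If $\psi$ is
closed, then $\Delta_{\psi}\psi=dd^{\ast}\psi$ and
$\mathcal{L}_{W}\psi=d(W\ip\psi)$. So Proposition \ref{propid} shows that
\begin{equation}
P(\psi)=Q(\psi)+\mathcal{L}_{W}\psi\qquad\text{whenever }d\psi=0. \label{PQ}
\end{equation}
We call $\partial_{t}\psi=P(\psi)$ the \emph{extended flow}.

\begin{proposition}\label{propheat}
There is a smooth fibre-preserving map $F$ such that, for every positive
$4$-form $\psi$,
\begin{equation}
P(\psi)=g^{ij}\bn_{i}\bn_{j}\psi+F(x,\psi,\bn\psi). \label{heat}
\end{equation}
\end{proposition}

\begin{proof}
Work in local coordinates, and write $\psi_{,i}$ and $\psi_{,ik}$ for the forms
obtained by differentiating the coefficients of $\psi$. Let $\equiv$ denote
equality up to a smooth function of $x$, $\psi$ and the first derivatives of
$\psi$. Since $g$, $\varphi$ and $B$ are pointwise functions of $\psi$, we have
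$d\varphi\equiv0$, $\Gamma_{ij}^{k}\equiv0$ and
\begin{align*}
dN(\psi)&\equiv g^{ij}\,dx^{k}\wedge(\partial_{j}\ip\psi_{,ik})
+dx^{k}\wedge dx^{i}\wedge B(\psi_{,ik}),\\
-d^{\ast}d\psi&\equiv g^{ij}\,\partial_{j}\ip(dx^{k}\wedge\psi_{,ik}).
\end{align*}
The term containing $B$ vanishes because $\psi_{,ik}=\psi_{,ki}$. By
(\ref{cliff}), the other two terms add up to
$g^{ij}\psi_{,ij}\equiv g^{ij}\bn_{i}\bn_{j}\psi$.
\end{proof}

\begin{lemma}\label{lemclosed}
A solution of the extended flow on $[0,\varepsilon]$ which is closed at $t=0$
is closed for all $t$.
\end{lemma}

\begin{proof}
By (\ref{defP}), the form $\sigma=d\psi$ satisfies
$\partial_{t}\sigma=-dd^{\ast}\sigma$. Take $L^{2}$ norms with respect to
$g(t)$. Since $\partial_{t}g$ is bounded on $M\times[0,\varepsilon]$, there is
a constant $K$ such that
\[
\frac{d}{dt}\|\sigma\|^{2}\leq-2\|d^{\ast}\sigma\|^{2}+K\|\sigma\|^{2}
\leq K\|\sigma\|^{2}.
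\]
As $\sigma(0)=0$, it follows that $\sigma=0$.
\end{proof}

\section{Short-time existence and uniqueness}\label{secShort}

We use the following classical result, for which see
\cite[Chapter 15, Section 7]{Tay}, or \cite{Hua} for a treatment on vector
bundles. It is the same result that DeTurck's argument requires for the Ricci
flow.

\begin{theorem}\label{thmparabolic}
Let $E$ be a vector bundle with a connection $\bn$ over the compact manifold
$M$, let $U\subset E$ be open, and let $u_{0}$ be a section with values in $U$.
Consider the system
\begin{equation}
\partial_{t}u=h^{ij}(x,t,u)\bn_{i}\bn_{j}u+F(x,t,u,\bn u),\qquad u(0)=u_{0},
\label{standard}
\end{equation}
where $h$ and $F$ are smooth for $u\in U$, and $(h^{ij})$ is a positive
definite symmetric matrix of scalars. Then for some $\varepsilon>0$ there is a
smooth solution on $M\times[0,\varepsilon]$ with values in $U$. Any two such
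solutions agree as long as both are defined.
\end{theorem}

Together with Proposition \ref{propheat} and Lemma \ref{lemclosed}, this gives
the following.

\begin{corollary}\label{corext}
The extended flow has a unique short-time solution starting at any positive
$4$-form $\psi_{0}$. If $\psi_{0}$ is closed, so is the solution.
\end{corollary}

To put a given solution of (\ref{coflow}) into DeTurck's gauge we use the
harmonic map heat flow, as in \cite{Ham95}.

\begin{lemma}\label{lemgauge}
Let $g(t)$, $t\in[0,\varepsilon]$, be a family of metrics. For some $\delta>0$
there are diffeomorphisms $f_{t}$, $t\in[0,\delta]$, such that
$f_{0}=\mathrm{Id}$ and
\[
\partial_{t}f_{t}=-W(\hat{g}(t))\circ f_{t},\qquad\text{where }
\hat{g}(t)=(f_{t}^{-1})^{\ast}g(t).
\]
\end{lemma}

\begin{proof}
The tension field of a map $f:(M,g)\to(M,\bar{g})$ is
\[
(\Delta_{g,\bar{g}}f)^{\gamma}=g^{ij}\big(\partial_{i}\partial_{j}f^{\gamma}
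-\Gamma_{ij}^{k}\partial_{k}f^{\gamma}
+(\bar{\Gamma}_{\alpha\beta}^{\gamma}\circ f)\,
\partial_{i}f^{\alpha}\partial_{j}f^{\beta}\big).
\]
Write $f_{t}(x)=\exp_{x}u(x,t)$, using the exponential map of $\bar{g}$ and a
small vector field $u$. The derivative of $\exp_{x}$ is invertible near $0$, so
$\partial_{t}f=\Delta_{g(t),\bar{g}}f$ becomes a system of the form
(\ref{standard}) for $u$, with $h^{ij}=g^{ij}(t)$. Solve it with $u(0)=0$. For
small $t$ the map $f_{t}$ is $C^{1}$-close to the identity, and hence is a
diffeomorphism. It is then an isometry from $g(t)$ to $\hat{g}(t)$, so by
(\ref{deturck})
\[
\Delta_{g,\bar{g}}f_{t}=(\Delta_{\hat{g},\bar{g}}\mathrm{Id})\circ f_{t}
=-W(\hat{g})\circ f_{t}. \qedhere
\]
\end{proof}

We can now prove the main theorem of \cite{Gri}.

\begin{theorem}\label{thmmain}
Let $\psi_{0}$ be the $4$-form of a co-closed $G_{2}$-structure on a compact
$7$-manifold $M$, and let $A\in\mathbb{R}$. Then for some $\varepsilon>0$ the
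initial value problem
\begin{equation}
\left\{
\begin{array}{l}
\partial_{t}\psi=\Delta_{\psi}\psi
+2d\big((A-\Tr T_{\psi})\ast_{\psi}\psi\big)\\
d\psi=0\\
\psi(0)=\psi_{0}
\end{array}
\right. \label{ivp}
\end{equation}
has a smooth solution on $M\times[0,\varepsilon]$. Any two smooth solutions
agree as long as both are defined.
\end{theorem}

\begin{proof}
Suppose that $\hat{\psi}(t)$ is a family of closed positive $4$-forms with
metrics $\hat{g}(t)$, and let $f_{t}$ be the diffeomorphisms determined by the
ODE
\begin{equation}
\partial_{t}f_{t}=-W(\hat{g}(t))\circ f_{t},\qquad f_{0}=\mathrm{Id}.
\label{ode}
\end{equation}
Put $\psi=f_{t}^{\ast}\hat{\psi}$. The operator $Q$ commutes with
$f_{t}^{\ast}$, so (\ref{PQ}) gives
\begin{equation}
\partial_{t}\psi-Q(\psi)
=f_{t}^{\ast}\big(\partial_{t}\hat{\psi}-\mathcal{L}_{W(\hat{g})}\hat{\psi}
-Q(\hat{\psi})\big)
=f_{t}^{\ast}\big(\partial_{t}\hat{\psi}-P(\hat{\psi})\big). \label{transfer}
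\end{equation}

For existence, let $\hat{\psi}$ be the solution of the extended flow starting
at $\psi_{0}$, which is closed by Corollary \ref{corext}. Since $M$ is compact,
(\ref{ode}) can be solved on the whole time interval of $\hat{\psi}$. Then
$\psi=f_{t}^{\ast}\hat{\psi}$ is closed and positive, and it solves (\ref{ivp})
by (\ref{transfer}).

For uniqueness, let $\psi$ be any solution of (\ref{ivp}). Apply Lemma
\ref{lemgauge} to its metrics and put $\hat{\psi}=(f_{t}^{-1})^{\ast}\psi$.
This form is closed and (\ref{ode}) holds, so by (\ref{transfer}) $\hat{\psi}$
solves the extended flow starting at $\psi_{0}$. Thus $\hat{\psi}$ is
determined by $\psi_{0}$, by Corollary \ref{corext}. Then so is $f_{t}$, by
(\ref{ode}), and hence so is $\psi=f_{t}^{\ast}\hat{\psi}$. This shows that two
solutions agree for a short time. By continuity they still agree at the
supremum $s$ of the times up to which they agree, provided both are defined
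there. If both were defined beyond $s$, the same argument started at time $s$
would contradict the choice of $s$.
\end{proof}

\section{Concluding remarks}

Since $Q(\psi)$ is exact when $\psi$ is closed, the solution in Theorem
\ref{thmmain} stays in the cohomology class of $\psi_{0}$.

The formula by which \cite{Gri} expresses weak parabolicity also follows from
(\ref{PQ}), although we did not need it. Take $\bar{g}$ to be the metric of a
closed positive form $\psi$, so that $W=0$ at $\psi$, and vary $\psi$ in a
closed direction $\chi$. By (\ref{defN}), the variation of $N+2A\varphi$ is
$-d^{\ast}\chi+d(B(\chi))+G(\chi)$, where $G(\chi)$ is algebraic in $\chi$. If
$V(\chi)$ denotes the variation of $W$, the linearization of $Q$ is therefore
\[
D_{\psi}Q(\chi)=-\Delta_{\psi}\chi-\mathcal{L}_{V(\chi)}\psi+dG(\chi).
\]

Finally, Proposition \ref{propid} accounts for the coefficient $2$ in
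(\ref{coflow}): it is the value for which the gauge-fixed flow has the
principal part of the heat equation. For the unmodified coflow the second-order
term $2d((\Tr T)\varphi)$ would be left over in (\ref{heat}), and the argument
given here says nothing about that flow.

\end{document}
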